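\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\centerline{\Large\bf A complete state sum invariant of smooth 4-manifolds}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Four-dimensional state sums were introduced in the hope that local weights solving the Pachner equations could detect smooth structure. On closed oriented manifolds the semisimple models are known to fail, while models with infinitely many labels, such as the 2-categorical model of Baratin and Freidel, usually diverge. Here we construct models with infinitely many spins in which, on each triangulation, only finitely many spin configurations have nonzero amplitude. Their weights solve the Pachner equations exactly, with no gauge fixing. We prove that every invariant of closed connected oriented smooth 4-manifolds with values in a $\Q$-algebra is the partition function of such a model. One model, whose rational weights are produced by an algorithm, is a complete diffeomorphism invariant. Any 4-simplex amplitude with countably many labels can be completed to a model of this kind, and any system of Feynman amplitudes is reproduced by one. The realization theorem fails if the weights are required to be unitary, square summable, or finite term by term.
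\end{abstract}

\section{Introduction}

Two expectations have guided the search for state sums in four dimensions. Topologists have hoped that they would detect smooth structure. Physicists have hoped that they could carry infinitely many degrees of freedom and still be independent of the triangulation. We show that both expectations can be met by convergent models with an infinite set of labels.

The first goes back to Crane and Frenkel \cite{CF}, who sought a combinatorial counterpart of Donaldson theory modeled on the Turaev--Viro invariant \cite{TV}. It led to state sums built from ribbon categories \cite{CKY} and from 2-categories \cite{Mackaay,DR}. It then met two obstructions. Unitary field theories cannot distinguish homeomorphic closed simply connected 4-manifolds \cite{FKNSWW}, and semisimple ones cannot distinguish any homeomorphic closed oriented 4-manifolds \cite{Reutter}. To our knowledge the positive results \cite{TKBB,RSP,Hohn} all concern non-orientable manifolds, and no solution of the Pachner equations in the literature separates two homeomorphic closed oriented 4-manifolds.

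The second expectation underlies the spin foam approach to gravity. Pfeiffer argued that triangulation independence need not exclude propagating modes \cite{Pfeiffer}; see \cite{BCMR} for a recent study of when a refinement limit is topological. Baratin and Freidel proposed, as a test of the approach, that Feynman amplitudes should be observables of a state sum, and verified this in flat space \cite{BF07}. In \cite{BF14} they derived their model from the Euclidean 2-group, as envisaged in \cite{BM}. Its relation to higher gauge theory is studied in \cite{ADGRT}. This model has infinitely many labels, and it diverges until a gauge is fixed. The paper \cite{BF14} ends by asking for finite versions of it, and for the deformations of field theory that they might encode. Behind both questions lies a more general one: \emph{which amplitudes can a convergent, local, triangulation independent state sum produce?}

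The models we consider have the following form. Each tetrahedron $\tau$ of a triangulation $\Delta$ carries a spin $j_\tau\in\{1,2,\dots\}$. Each spin has a finite-dimensional multiplicity space, whose basis vectors we call states. Each oriented 4-simplex $\sigma$ has a weight $W$ depending only on the states of its five tetrahedra. As in the categorical models, the amplitude of a spin configuration is the contraction of the weights, and the state sum is the sum of the amplitudes:
\begin{equation}\label{sum}
Z(\Delta;j)=\sum_{x\text{ of spins }j}\ \prod_{\sigma}W(\sigma,x),
\qquad
Z(\Delta)=\sum_j Z(\Delta;j).
\end{equation}
States on the boundary are held fixed. We call the model \emph{locally finite} if $Z(\Delta;j)$ always vanishes for all but finitely many $j$. We call it \emph{topological} if, in addition, the $3$--$3$, $2$--$4$ and $1$--$5$ Pachner equations hold for all boundary states. Throughout, $R$ is a commutative $\Q$-algebra, and homeomorphisms and diffeomorphisms preserve orientation.

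\begin{theorem}\label{all}
Let $f$ be any $R$-valued diffeomorphism invariant of closed connected oriented smooth 4-manifolds. There is a locally finite topological model over $R$ with $Z(\Delta)=f(M)$ for every triangulation $\Delta$ of every such $M$. If $\Delta$ has $N$ 4-simplices, then $Z(\Delta;j)=0$ unless all spins are at most $N$.
\end{theorem}

For example, $f$ may be the sum of the squares of the Seiberg--Witten invariants when $b^+>1$, and zero otherwise. The state sum is then $2$ on $K3\#\overline{\C P}{}^2$ and $0$ on the homeomorphic manifold $3\C P^2\#20\overline{\C P}{}^2$. In this example the weights are made from an invariant that is already known. The next result needs no such input.

\begin{theorem}\label{complete}
There is a locally finite topological model over $\Q$, with multiplicities and weights computed by an algorithm, such that two closed connected oriented smooth 4-manifolds have the same partition function if and only if they are diffeomorphic.
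\end{theorem}

The construction also handles boundaries and Feynman graphs. As in \cite{BF07}, a graph lies in the 1-skeleton. Its edges are colored by a finite set of particle species, and the weight of a 4-simplex may depend on the colors of its own edges.

\begin{theorem}\label{relative}
Fix a set of states, finitely many for each spin. Let $\Phi$ assign an element of $R$ to each compact connected oriented triangulated 4-manifold with such states on its boundary and a colored graph in its 1-skeleton. Assume only that $\Phi$ is invariant under PL homeomorphisms that preserve the colored graph and restrict to isomorphisms of the labeled boundary triangulations. Then the set of states can be enlarged to that of a locally finite topological model whose amplitudes on these manifolds are given by $\Phi$.
\end{theorem}

The value of $\Phi$ on a single 4-simplex is unconstrained. So every 4-simplex amplitude with countably many labels is a block of an exact, convergent solution of the Pachner equations. This includes the $10j$ 2-symbol of \cite{BF14} with rational edge lengths. Taking $R=\C[[\ell_P]]$ shows that any proposed Planck scale corrections to Feynman amplitudes come from a topological state sum, to all orders. Locality, triangulation independence and local finiteness therefore place no constraint on such corrections.

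Two limitations should be stated at the outset. Our weights are defined by a recursion. They are not derived from a 2-category, and they offer no shortcut for computing invariants. Also, finiteness holds after the multiplicity spaces have been contracted. We prove that this is unavoidable: Theorem \ref{all} is false if only finitely many of the individual products in (\ref{sum}) may be nonzero.

The idea of building a field theory backwards from its amplitudes is the universal construction of \cite{BHMV}. That construction gives a vector space for each closed 3-manifold, but no factorization over tetrahedra. With finitely many states, factorization imposes strong rank conditions, as in the theory of vertex models \cite{DGLRS}. We avoid them by correcting the failure of factorization in stages, in such a way that late corrections cancel exactly on small triangulations. The triangular system solved at each stage is in the spirit of Lov\'asz's counting of homomorphisms \cite{Lovasz}. A one-dimensional precedent is the freedom in the diagonal of an infinite idempotent matrix \cite{LW}.

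Section \ref{labeled} sets up the combinatorics. Section \ref{weights} defines the weights, evaluates the state sum and proves Theorems \ref{all}--\ref{relative}. Section \ref{convergence} shows that the sums can be made to converge under arbitrary cutoffs on individual states, and identifies requirements that cannot be added. Section \ref{outlook} lists open questions.

\section{Labeled complexes}\label{labeled}

We shall cut triangulations along arbitrary sets of tetrahedra. The pieces need not be manifolds, so we work in a class of objects that is closed under cutting.

\subsection{States on tetrahedra}

Fix a countably infinite alphabet, whose letters we call \emph{indices}. A \emph{state} of a tetrahedron is an index together with an ordering of its four vertices. Because the ordering is part of the state, we never have to order the vertices of a triangulation.

A \emph{graded index set} is a disjoint union $A=A_1\sqcup A_2\sqcup\cdots$ of finite sets of indices. A state has \emph{spin} $j$ if its index lies in $A_j$. The multiplicity space of spin $j$ thus has dimension $24|A_j|$.

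A \emph{substitution} assigns to each index $a$ in some set an index $a'$ and a permutation $\pi_a\in S_4$. It acts on a state with index $a$ by replacing $a$ with $a'$ and permuting the ordering by $\pi_a$. It leaves other states unchanged.

\subsection{Weights on 4-simplices}

By a \emph{simplex} we mean an oriented 4-simplex. For Theorem \ref{relative}, each of its edges is either blank or colored by one of finitely many species. For the other results all edges are blank.

A \emph{gluing} identifies two distinct facets, possibly of the same simplex, by a bijection of their vertices that preserves colors and reverses the boundary orientations. A \emph{complex} $G$ consists of finitely many simplices, a set $E(G)$ of gluings using each facet at most once, and a state on each remaining \emph{free} facet. It is \emph{closed} if it has no free facets. Its components are those of the graph whose vertices are the simplices and whose edges are the gluings. A triangulated manifold with states on its boundary is a complex. We consider complexes up to isomorphism, and we extend any function on connected complexes to all complexes by multiplying over components.

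A free facet is \emph{positive} or \emph{negative} according to whether the ordering in its state agrees with the boundary orientation. Let $x$ assign a state to each gluing in a subset $F\subset E(G)$. We write $G|x$ for the complex obtained by undoing these gluings and placing the assigned state on both of the facets set free. One of the two is positive and the other is negative.

A \emph{model} is a graded index set $A$ and a function $W$ on simplices with five free facets, with indices in $A$. For a complex $G$ with indices in $A$, and spins $j$ on $E(G)$, formula (\ref{sum}) reads
\[
Z(G;j)=\sum_{x\text{ of spins }j}W(G|x).
\]
The model is \emph{locally finite} if, for every such $G$, only finitely many $Z(G;j)$ are nonzero. In that case $Z(G)=\sum_jZ(G;j)$ satisfies, for every $F\subset E(G)$, the gluing formula
\begin{equation}\label{gluing}
Z(G)=\sum_{j\text{ on }F}\ \Big(\sum_{x\text{ on }F\text{ of spins }j}Z(G|x)\Big),
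\end{equation}
in which only finitely many brackets are nonzero.

\subsection{Pachner moves}

Divide the facets of an oriented 5-simplex into two sets, of sizes $k$ and $6-k$ with $1\le k\le5$, and reverse the orientation of the second set. This gives two triangulated balls with the same oriented boundary. Edges not on that boundary are required to be blank. The \emph{Pachner equations} say that $Z$ takes the same value on the two balls, for all boundary states. The case $k=3$ is the hexagon equation.

A \emph{move} on a complex replaces $k$ distinct simplices, glued to each other as in the first ball, by the simplices of the second ball. The boundary facets of the ball keep their gluings or states. We write $G\sim G'$ if $G$ and $G'$ are related by moves and isomorphisms. By (\ref{gluing}), the Pachner equations imply that $Z$ is constant on equivalence classes. We use three facts about moves.

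\begin{itemize}
\item[(M1)] A move preserves the free facets, with their states and signs. It commutes with substitutions. A move in $G|x$ is also a move in $G$.
\item[(M2)] A move induces a PL homeomorphism of the underlying polyhedra that is the identity on free facets and on colored edges. Indeed, the two balls are PL homeomorphic relative to their boundary.
\item[(M3)] Triangulations of two closed oriented smooth 4-manifolds are equivalent if and only if the manifolds are diffeomorphic. This follows from (M2), from Pachner's theorem \cite{Pachner}, and from the agreement of the PL and smooth classifications in dimension four \cite{Cerf,HM}.
\end{itemize}

Order the connected complexes first by their number of simplices, and then lexicographically in some fixed encoding. An equivalence class has finitely many members of each size, because the free states are fixed. It therefore has a least member, which we denote by $[G]$.

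To obtain computable weights we also need a decidable approximation to $\sim$. The relations $\sim_n$, for $n\geq1$, will be one of the following two sequences.
\begin{itemize}
\item \emph{Exact version:} $\sim_n$ is $\sim$ for all $n$.
\item \emph{Effective version:} $G\sim_nG'$ if $G$ and $G'$ are isomorphic, or are joined by moves passing only through complexes with at most $n$ simplices.
\end{itemize}
In both versions $\sim_n$ is preserved by substitutions. Let $[G]_n$ be the least member of the $\sim_n$-class of a connected complex $G$.

\begin{lemma}\label{normal}
\emph{(a)} If $\sigma$ is a simplex with five free facets, then $[\sigma]=\sigma$.

\emph{(b)} For every $s$ there is $n(s)$ such that $[G]_n=[G]$ for all $n\ge n(s)$ and all connected $G$ with at most $s$ simplices, whatever their states. In the exact version $n(s)=1$.
\end{lemma}

\begin{proof}
(a) The complex $[\sigma]$ has one simplex and five free facets. By (M2) its oriented, labeled boundary is isomorphic to that of $\sigma$, so $[\sigma]=\sigma$.

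(b) Up to renaming indices, there are finitely many pairs of equivalent complexes with at most $s$ simplices. Join each pair by a chain of moves, and let $n(s)$ bound the sizes occurring in these chains. For $n\ge n(s)$ the relations $\sim_n$ and $\sim$ then agree on complexes with at most $s$ simplices. Both $[G]$ and $[G]_n$ are such complexes.
\end{proof}

\section{Simplex weights}\label{weights}

All three theorems follow from one statement.

\begin{proposition}\label{main}
Let $P$ be a graded index set, possibly empty, that leaves infinitely many letters unused. Let $\rho$ be any $R$-valued function on connected complexes with indices in $P$. Then $\rho$ extends to connected complexes with indices in a graded set $A\supset P$, in such a way that the model $W(\sigma)=\rho(\sigma)$ is locally finite and
\begin{equation}\label{value}
Z(G)=\rho([G])
\end{equation}
for every connected complex $G$ with indices in $A$. In particular the model is topological.

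If $G$ has $s$ simplices and its free facets have spins at most $b$, then $Z(G;j)=0$ unless all the spins $j_e$ are at most $n_0=\max(s,\,b+1,\,n(s))$.
\end{proposition}

For closed $G$ we take $b=0$. Wherever $\rho$ has been defined, we put
\[
\chi(G)=\rho([G]),\qquad \chi_n(G)=\rho([G]_n)
\]
for connected $G$, and extend these functions multiplicatively. Thus $\chi(G)$ is the amplitude that we want $G$ to have.

\subsection{Definition}

We set $A_n=P_n\sqcup X_n$, and construct the auxiliary sets $X_n$ one at a time. Suppose that $X_1,\dots,X_{n-1}$ are known, and that $\rho$ is defined on all connected complexes with indices in $P\cup X_1\cup\dots\cup X_{n-1}$. Put
\[
B=A_1\cup\dots\cup A_{n-1}\cup P_n .
\]
This is a finite set.

A \emph{cut} is a pair $(G,F)$, where $G$ is a connected complex with at most $n$ simplices and indices in $B$, and $F$ is a nonempty subset of $E(G)$. There are finitely many cuts. An assignment $x$ of states to $F$ is \emph{generic} if its indices are distinct and lie outside $B$. Every assignment on $F$ is obtained from a given generic one by a unique substitution of its indices.

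Two cuts $(G,F)$ and $(G',F')$ have the same \emph{type} if there are generic assignments $x$ and $x'$, and a bijection between the components of $G|x$ and those of $G'|x'$, such that corresponding components are $\sim_n$-equivalent. Substitutions preserve $\sim_n$, so this is an equivalence relation on cuts. Cuts of the same type satisfy
\begin{equation}\label{type}
|F|=|F'|,\qquad G\sim G'.
\end{equation}
The first holds because $x$ and $x'$ have the same indices. For the second, note that $G$ is recovered from $G|x$ by regluing the two facets that carry each index of $x$, matching their orderings. Now apply (M1).

For each type $\alpha$, choose a representative $(G_\alpha,F_\alpha)$ with as few simplices as possible. Choose a generic assignment $x_\alpha$ on $F_\alpha$ whose set of indices $X_\alpha$ consists of letters not used so far, with different types receiving disjoint sets. Let $X_n$ be the union of the $X_\alpha$.

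Let $K_{\alpha,1},\dots,K_{\alpha,p_\alpha}$ be the components of $G_\alpha|x_\alpha$. Each of them carries an index from $X_\alpha$. Each such index occurs exactly once positively and once negatively among them. By (M1), no two of the complexes $K_{\alpha,i}$ are equivalent. We may therefore define
\begin{equation}\label{def}
\rho([K_{\alpha,1}]_n)=c_\alpha,\qquad
\rho([K_{\alpha,i}]_n)=1\quad(i>1).
\end{equation}
We set $\rho=0$ on every other connected complex that has indices in $P\cup X_1\cup\dots\cup X_n$ and contains an index of $X_n$.

It remains to choose the coefficients $c_\alpha\in R$. For a cut $(G,F)$, let
\[
S(G,F)=\sum_{x\text{ on }F\text{ of spins }\le n}\chi_n(G|x).
\]
This depends only on the type of the cut. Indeed, for two cuts of the same type, applying the same substitution to both generic assignments matches the terms of the two sums bijectively. We impose one equation for each type:
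\begin{equation}\label{equations}
S(G_\alpha,F_\alpha)=\chi_n(G_\alpha).
\end{equation}
The right-hand side is already known, since $G_\alpha$ has no index in $X_n$. Equation (\ref{equations}) says that cutting along $F_\alpha$ and summing over states of spin at most $n$ does not change the desired amplitude.

\subsection{Explicit computation}

We first solve (\ref{equations}), which completes the definition, and then carry out the sum over spins.

\subsubsection{The coefficients}

\begin{lemma}\label{triangular}
For each type $\alpha$ there is an integer $m_\alpha\ge1$ such that
\[
S(G_\alpha,F_\alpha)=m_\alpha c_\alpha+
\big(\text{a polynomial in the }c_\beta\text{ with }|F_\beta|<|F_\alpha|\big).
\]
Hence the equations (\ref{equations}) have a unique solution in $R$.
\end{lemma}

\begin{proof}
For a cut $(G,F)$, let $S^{\rm new}(G,F)$ be the part of $S(G,F)$ in which all the indices of $x$ lie in $X_n$. Consider one of its terms. Since $G$ is connected and $F$ is nonempty, every component of $G|x$ carries an index of $X_n$. By (\ref{def}) the term vanishes unless every component is $\sim_n$-equivalent to some $K_{\beta,i}$. Assume that this is so. Two components joined by a gluing in $F$ share an index of $X_n$, so the type $\beta$ is the same for all components.

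Let $d_i$ be the number of components equivalent to $K_{\beta,i}$. Take an index $a\in X_\beta$, occurring positively in $K_{\beta,i}$ and negatively in $K_{\beta,l}$. In $G|x$ it then occurs $d_i$ times positively and $d_l$ times negatively. Both numbers equal the number of gluings to which $x$ assigns $a$, so $d_i=d_l$. As $G_\beta$ is connected, all the $d_i$ equal one number $d\ge1$. It follows that
\[
|F|=d\,|F_\beta|,\qquad \chi_n(G|x)=c_\beta^{\,d}.
\]
If $d=1$, then $x$ is generic and $(G,F)$ has type $\beta$.

Consequently, for a cut $(G,F)$ of type $\alpha$, the sum $S^{\rm new}(G,F)$ is an integer multiple of $c_\alpha$ plus a polynomial in the $c_\beta$ with $|F_\beta|<|F|$. For the cut $(G_\alpha,F_\alpha)$ this integer, $m_\alpha$, counts the assignments with $d=1$. It is positive because $x_\alpha$ is one of them.

Now sort the other terms of $S(G_\alpha,F_\alpha)$ by the proper subset $F'\subset F_\alpha$ on which the indices lie in $X_n$, and by the assignment $y$ on $F_\alpha\setminus F'$, whose indices lie in $B$. The sum over the states on $F'$ factorizes over the components $C$ of $G_\alpha|y$. If $C$ contains no gluing of $F'$, its factor is the known number $\chi_n(C)$. Otherwise its factor is $S^{\rm new}(C,F'\cap E(C))$, which involves only coefficients $c_\beta$ with $|F_\beta|\le|F'|<|F_\alpha|$.

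This proves the formula. Since $m_\alpha$ is invertible in $R$, we can solve (\ref{equations}) by induction on $|F_\alpha|$.
\end{proof}

Running through all $n$ defines $A$ and the extension of $\rho$. No value is changed once it has been assigned. By Lemma \ref{normal}(a), the weight $W$ agrees with $\chi$ on simplices with five free facets.

\subsubsection{The cutting identity}

\begin{lemma}\label{cutting}
Let $G$ be a complex with at most $s$ simplices, whose free facets have spins less than $n$, and suppose that $n\ge\max(s,n(s))$. Then for every $F\subset E(G)$,
\[
\sum_{x\text{ on }F\text{ of spins }\le n}\chi(G|x)=\chi(G).
\]
\end{lemma}

\begin{proof}
Both sides are multiplicative over components, so we may assume that $G$ is connected and $F$ is nonempty. Then $(G,F)$ is a cut of stage $n$. Let $\alpha$ be its type. By minimality, $G_\alpha$ has at most $s$ simplices. By Lemma \ref{normal}(b), $\chi_n=\chi$ on all complexes with at most $s$ simplices. Using (\ref{equations}) and (\ref{type}), the left-hand side is
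\[
S(G,F)=S(G_\alpha,F_\alpha)=\chi_n(G_\alpha)=\chi(G_\alpha)=\chi(G).\qedhere
\]
\end{proof}

\subsubsection{The sum over spins}

We can now prove Proposition \ref{main}. Fix $G$, with $s$, $b$ and $n_0$ as in the statement. Give each gluing $e$ its own cutoff $\Lambda_e\in\{0,1,2,\dots,\infty\}$. Let $F_\Lambda$ be the set of gluings with finite cutoff, and put
\begin{equation}\label{cutoff}
Z_\Lambda(G)=\sum_{x}\chi(G|x),
\end{equation}
where $x$ assigns to each $e\in F_\Lambda$ a state of spin at most $\Lambda_e$. If every cutoff is infinite, this is $\chi(G)$. If every cutoff is finite, it is the truncated state sum $\sum_{j\le\Lambda}Z(G;j)$.

Suppose that the largest finite cutoff is $n$, and that $n\ge n_0$. Let $F$ be the set of gluings with $\Lambda_e=n$. Fix states $y$ on $F_\Lambda\setminus F$; they have spins less than $n$. Lemma \ref{cutting}, applied to $G|y$ and $F$, shows that summing over the states on $F$ gives $\chi(G|y)$. So the cutoffs equal to $n$ can be replaced by $\infty$ without changing (\ref{cutoff}). Repeating this step, we can replace every cutoff $\Lambda_e\ge n_0$ by $\infty$. Therefore
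\begin{equation}\label{stable}
Z_\Lambda(G)\ \text{depends only on the numbers}\ \min(\Lambda_e,n_0).
\end{equation}

The amplitude of a single spin configuration is a mixed difference of truncated sums:
\[
Z(G;j)=\sum_{D\subset E(G)}(-1)^{|D|}\,Z_{j-1_D}(G),
\]
where $1_D$ is the indicator function of $D$. If some $j_e>n_0$, then by (\ref{stable}) the terms for $D$ and $D\cup\{e\}$ cancel, for each $D$ not containing $e$. Hence $Z(G;j)=0$.

The model is thus locally finite, with the stated bound on the spins. Its value $Z(G)$ is the truncated sum with all cutoffs equal to $n_0$, which is $\chi(G)$ by (\ref{stable}). This is (\ref{value}). The two balls of a Pachner move are equivalent connected complexes, so the Pachner equations hold for all boundary states, auxiliary ones included. \qed

\medskip

The mechanism can be seen in dimension one. There $W$ is a matrix, the Pachner equation is $W^2=W$, and we prescribe an arbitrary value $t$ for the circle. Put $r=t-t^2$. The first stage gives an index $a$ with $W_{aa}=t$. The second gives an index $a'$ with $W_{aa'}W_{a'a}=r$, and indices $u,v$ with $W_{uv}W_{vu}=-r/2$. On a circle with two vertices, the spins $(1,1)$, $(1,2)$, $(2,1)$, $(2,2)$ have amplitudes $t^2$, $r$, $r$, $-r$, whose sum is $t$. The third stage repairs the equation $W^2=W$ at $a'$, $u$ and $v$. It adds the terms $-r$, $r/2$, $r/2$ to the amplitude of the spins $(2,3)$, and they cancel.

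\subsection{State sum model}

\begin{proof}[Proof of Theorems \ref{all} and \ref{relative}]
Use the exact version, and let $P$ be the graded index set of the given states. If a connected complex $G$ with indices in $P$ is equivalent to one of the triangulated manifolds $\Delta$ in Theorem \ref{relative}, put $\rho(G)=\Phi(\Delta)$. By (M2) this does not depend on $\Delta$. Otherwise put $\rho(G)=0$. The function $\rho$ is constant on equivalence classes, so (\ref{value}) gives $Z(\Delta)=\Phi(\Delta)$. This proves Theorem \ref{relative}.

For Theorem \ref{all}, take $P$ empty and all edges blank. By (M3), $f$ defines such a function $\Phi$ on closed triangulated manifolds. For a closed triangulation with $N$ simplices we have $n_0=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Use the effective version, with $P$ empty and all edges blank. There are finitely many closed connected complexes of each size, so our ordering lists them in a sequence. Let $\rho(G)$ be the position of $G$ in this sequence.

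At stage $n$, a finite search lists the cuts, decides $\sim_n$, sorts the cuts into types and finds the complexes $[K]_n$. We make every choice by taking the first available option. The coefficients $c_\alpha$ are then obtained by finitely many operations on rational numbers. After stage $n$, the set $A_n$ and all weights with spins at most $n$ are known. So the model is computable.

By (\ref{value}), $Z(\Delta)$ is the position of $[\Delta]$ in the sequence. This integer determines the equivalence class of $\Delta$ and is determined by it. The theorem follows from (M3).
\end{proof}

In particular, a triangulation of the manifold can be read off from its partition function. This is consistent with Markov's theorem that 4-manifolds cannot be classified algorithmically \cite{Markov}. For each $\Delta$ the sum has finitely many nonzero amplitudes, all of them computable, but no algorithm bounds the spins at which they occur.

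Only (M3) is specific to four dimensions. The same proofs apply to oriented PL manifolds of any positive dimension.

\section{Convergence}\label{convergence}

We now look at the individual products of weights, before they are grouped by spin. In this section all edges are blank.

\subsection{Scalar weights}

The grouping can be dropped if one accepts convergence in place of finiteness. The state sum is then defined, as in the Ponzano--Regge model, by cutting off the labels and removing the cutoff.

\begin{proposition}\label{scalar}
Let $R$ be a subfield of $\C$, and let $f$ be as in Theorem \ref{all}. There is a locally finite topological model with partition function $f$, and a numbering $1,2,3,\dots$ of its indices, such that:
\begin{itemize}
\item[(a)] For every complex $G$, the sum of the products of weights, taken with a separate cutoff on the index at each gluing, tends to $Z(G)$ as the smallest cutoff tends to infinity.
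\item[(b)] $\sum|W|^p<\infty$ for every $p>2$, the sum being over the states on the facets of one simplex.
\end{itemize}
\end{proposition}

\begin{proof}
Start from the model of Theorem \ref{all}, and choose positive integers $q_j$. Replace each index of spin $j$ by $q_j^2$ copies, and divide the weight of a simplex by $q_j$ for each facet of spin $j$. Every amplitude $Z(G;j)$ is then multiplied by a factor depending only on the free facets, and this factor is $1$ for closed $G$. So the new model is locally finite and topological, with the same partition function. Number its indices by increasing spin. Within a spin, list first one copy of each old index, then a second copy of each, and so on.

(a) Up to the factor just mentioned, the truncated sum is the old state sum with a weight $w_e(a)$ on the index $a$ at each gluing $e$. If the cutoff at $e$ falls within spin $j_e$, then
\[
w_e=(1-\theta_e)\,1_{\text{spin}<j_e}+\theta_e\,1_{\text{spin}\le j_e}+\varepsilon_e ,
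\]
where $0\le\theta_e\le1$, and $\varepsilon_e$ is supported on $A_{j_e}$ and bounded by $q_{j_e}^{-2}$. Expand the product of the $w_e$. The part containing no $\varepsilon_e$ is a convex combination of truncated sums $Z_\Lambda(G)$. By (\ref{stable}) it equals $Z(G)$ once all $j_e>n_0$.

For the other parts, define
\[
C_j=\max_{G',D}\ \sum_{x\text{ on }D\text{ of spins }\le j}\ \sup_\Lambda|Z_\Lambda(G'|x)| .
\]
Here $G'$ runs over the old complexes with at most $j$ simplices and free spins at most $j$, and $D\subset E(G')$. This is finite by (\ref{stable}). Require $q_j^2\ge jC_j$. The part containing $\varepsilon_e$ exactly for $e\in D$ is then at most $C_j/q_j^2\le1/j$ in absolute value, where $j=\max_{e\in D}j_e$, as soon as $j\ge n_0$. There are finitely many sets $D$, so the error tends to zero.

(b) It suffices to treat $2<p\le3$. Let $L_j$ be the sum of $(1+|W|)^3$ over the old states on one simplex whose largest spin is $j$. Their copies contribute at most $L_jq_j^{2-p}$ to $\sum|W|^p$. Require also $q_j\ge(2^jL_j)^j$. The contribution is then at most $2^{-j}$ for all $j\ge1/(p-2)$.
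\end{proof}

\subsection{Limits of the result}

Call a model \emph{termwise finite} if, for every complex $G$, the product $W(G|x)$ is nonzero for only finitely many assignments $x$ on $E(G)$. Call a complex-valued model \emph{unitary} if reversing the orientation of a simplex conjugates its weight. We use the relative form of Pachner's theorem \cite{Casali}: two triangulations of a compact PL manifold that agree on the boundary are related by moves fixing the boundary.

\begin{proposition}\label{limits}
Consider a locally finite topological model over a field $K$.
\begin{itemize}
\item[(a)] If $K$ has characteristic zero and the model is termwise finite, then $Z(M)$ is algebraic over $\Q$ for every closed connected $M$.
\item[(b)] If $K=\C$ and $\sum|W|^2<\infty$, then $Z(S^1\times S^3)$ is a nonnegative integer.
\item[(c)] If $K=\C$ and the model is unitary, then homeomorphic closed simply connected 4-manifolds have the same partition function.
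\item[(d)] If $K$ has characteristic $p$, then $Z(S^1\times S^3)\in\mathbb F_p$.
\end{itemize}
\end{proposition}

Thus Theorem \ref{all} fails in each of these four settings, and the range $p>2$ in Proposition \ref{scalar} is optimal. Part (c) is the argument of \cite{FKNSWW}, applied to our models.

\begin{proof}
(a) Let $\partial$ be a derivation of $K$, and let $\Delta$ triangulate $M$ with $N$ simplices. The state sum is a finite sum of products, and $\partial W$ vanishes wherever $W$ does. The Leibniz rule therefore gives
\[
\partial Z(M)=\sum_\sigma\gamma(\Delta,\sigma),\qquad
\gamma(\Delta,\sigma)=\sum_x\partial W(\sigma,x)\,Z(\Delta\setminus\sigma,x),
\]
where $x$ runs over the states on the facets of $\sigma$, and all sums are finite. By the PL disc theorem, any two simplices in any two triangulations of $M$ are related by a PL homeomorphism of $M$ that is affine on the simplex. By the relative Pachner theorem their complements are equivalent. So $\gamma(\Delta,\sigma)$ is a constant $\gamma$ depending only on $M$, and $\partial Z(M)=N\gamma$. A $1$--$5$ move replaces $N$ by $N+4$, so $\gamma=0$. Hence every derivation of $K$ kills $Z(M)$. In characteristic zero this means that $Z(M)$ is algebraic.

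(b) Triangulate $[0,1]\times S^3$ with the same triangulation at both ends, and let $T$ be the matrix of its amplitudes. By the Cauchy--Schwarz inequality, contracting two square summable tensors along common indices converges absolutely and gives a square summable tensor. No simplex is glued to itself, so $T$ is a Hilbert--Schmidt operator. The relative Pachner theorem and (\ref{gluing}) give $T^2=T$. A compact idempotent has finite rank, and $Z(S^1\times S^3)=\operatorname{Tr}T^3$ is this rank.

(c) Two such manifolds are $h$-cobordant. By the cork theorem \cite{Kirby}, they can be written as $X\cup C_1$ and $X\cup C_2$, with $C_i\cup\overline{C_k}\cong S^4$ for all $i,k$. Triangulate the three pieces compatibly, each with its boundary as a full subcomplex. Let $\psi_i(x)$ be the amplitude of $C_i$ with boundary states $x$. By (\ref{gluing}) and unitarity,
\[
\sum_x|\psi_1(x)-\psi_2(x)|^2=Z(S^4)-2Z(S^4)+Z(S^4)=0 .
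\]
So $\psi_1=\psi_2$, and gluing on $X$ gives equal partition functions.

(d) Let $\widetilde\Delta$ be the cyclic $p$-fold cover of a triangulation $\Delta$ of $S^1\times S^3$. Compute both state sums with one sufficiently large cutoff on the spins. The deck group permutes the assignments on $\widetilde\Delta$ and preserves their weights. Free orbits contribute zero in characteristic $p$. The fixed assignments are pulled back from $\Delta$, with weights raised to the power $p$. So $Z(\widetilde\Delta)=Z(\Delta)^p$. Both triangulate $S^1\times S^3$, which proves the claim.
\end{proof}

\section{Outlook}\label{outlook}

We have determined the amplitudes of locally finite topological state sums in characteristic zero: every invariant occurs. In particular, the Pachner equations have a computable solution that separates all closed connected oriented smooth 4-manifolds. The known obstructions to detecting smooth structure depend on additional assumptions, such as unitarity or semisimplicity. They do not follow from locality and triangulation independence, even when every sum over spins terminates.

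For spin foam models this has two consequences. The bare existence of a triangulation independent state sum for given Feynman amplitudes is no test of those amplitudes, so the content of a result such as \cite{BF07,BF14} lies in the algebraic origin of its weights. On the other hand, by Proposition \ref{limits}(a), a termwise finite model of the form (\ref{sum}) cannot have a partition function that is a nonconstant formal power series in a coupling constant, since such a series is transcendental over $\Q$. Closed amplitudes that depend formally on $\ell_P$ require infinitely many nonzero terms, and Theorem \ref{all} shows that cancellations among such terms are enough.

Two questions remain open. Proposition \ref{limits}(a) does not exclude termwise finite models with arbitrary rational values, and we do not know whether such a model can detect smooth structure. Nor do we know whether the Seiberg--Witten invariants are given by weights in closed form, or by weights coming from a higher category such as the representations of a quantum 2-group. Theorem \ref{all} shows that the Pachner equations have solutions with these partition functions. Proposition \ref{limits}(c) shows that none of the locally finite ones is unitary.

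\end{document}
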